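# Sharp oracle inequalities for linear regression on a Gaussian design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the prediction of a Gaussian variable from $p$ jointly Gaussian covariates, when the noise level and the covariance matrix are unknown. For any collection of models, we build an estimator that satisfies a non-asymptotic oracle inequality with leading constant one. The inequality needs no condition on the complexity of the collection, covers dimensions up to $n$ minus a constant, and has no remainder depending on the size of the signal. The constant in front of the complexity is optimal. As a consequence, the minimax prediction risk $\mathcal R$ over $k$-sparse vectors, in units of the noise variance and for the worst covariance matrix, satisfies $\log(1+\mathcal R)\sim 2k\log(p/k)/(n-k)$ whenever $p/k\to\infty$ and $n-k\to\infty$. This risk is attained adaptively.

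## 1 Introduction

### 1.1 Regression model

We observe $n$ independent copies of $(Y,X)$, where
$$Y=X\theta+\epsilon,\qquad X\sim\mathcal N(0,\Sigma),\qquad \epsilon\sim\mathcal N(0,\sigma^2),$$
and $\epsilon$ is independent of the row vector $X$. The vector $\theta\in\mathbb R^p$, the non-singular matrix $\Sigma$ and the variance $\sigma^2>0$ are unknown. The loss and the prediction error of a vector $\beta$ are
$$l(\beta,\theta)=\mathbb E(X\beta-X\theta)^2,\qquad \gamma(\beta)=\mathbb E(Y-X\beta)^2=\sigma^2+l(\beta,\theta).$$

A model $m$ is a subset of $\{1,\dots,p\}$. We write $d_m$ for its size, $S_m$ for the space of vectors supported on $m$, $\theta_m$ for the minimizer of $\gamma$ on $S_m$, and $\sigma_m^2=\gamma(\theta_m)$. For $d_m\le n-2$, the least squares estimator $\widehat\theta_m$ over $S_m$ satisfies [17, Lemma 2.1]
$$\mathbb E\gamma(\widehat\theta_m)=\sigma_m^2\Big(1+\frac{d_m}{n-d_m-1}\Big).\tag{1}$$

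### 1.2 General oracle inequalities

Given a collection $\mathcal M$ of models, set
$$H(d)=\frac1d\log\operatorname{Card}\{m\in\mathcal M:d_m=d\},\qquad P_m=d_m\big(1+\sqrt{2H(d_m)}\big)^2,$$
with $H(0)=0$. Verzelen [17, Theorem 3.4] selects a model by penalized least squares, with penalty $KP_m/(n-d_m)$ and $K>1$. For $n\ge n_0(K)$, he proves that
$$\mathbb E\,l(\widehat\theta_{\widehat m},\theta)\le L(K,\eta)\inf_{m\in\mathcal M}\Big\{l(\theta_m,\theta)+\sigma_m^2\frac{P_m}{n}\Big\}+\tau_n.\tag{2}$$
This result has three limitations. The constant $L(K,\eta)$ is unspecified and multiplies the bias. The remainder $\tau_n$ contains a multiple of $\operatorname{Var}(Y)$, so it is unbounded in $\theta$. Finally, every model must satisfy $P_m\le\eta(n-d_m)$ for some $\eta<\eta(K)<1$.

We remove all three by aggregating instead of selecting. For every collection, our estimator $\widetilde\theta$ satisfies
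$$\sigma^2+\mathbb E\,l(\widetilde\theta,\theta)\le\inf_{m:\ d_m\le n-512}\big[\sigma^2+l(\theta_m,\theta)\big]\exp\left\{\frac{P_m+L\sqrt{(P_m+2)\log(P_m+2)}}{n-d_m-224}\right\},\tag{3}$$
where $L$ is a universal constant. Theorem 3.2 is a more precise version, with arbitrary prior weights.

Oracle inequalities with leading constant one are known in related settings. For fixed design and known variance, Leung and Barron [11] mix least squares estimators at the price $4\sigma^2\log\operatorname{Card}(\mathcal M)/n$, and Bellec [1] treats affine estimators. For random design, the progressive mixtures of Catoni [2] and Yang [19], and the recent analysis of exponential weights by Høgsgaard, Rebeschini and Wegel [9], rely on boundedness assumptions. Mendelson [12] allows unbounded finite dictionaries, including Gaussian ones, and obtains a deviation bound with an unspecified constant in the remainder. None of these results gives the optimal constant on a Gaussian design or covers a complexity much larger than $n$.

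### 1.3 Minimax rates of estimation

For $k$-sparse vectors, with $k$ at most a small fraction of $n$, Verzelen [18] extended the analysis to ultra-high dimension. He showed that the minimax risk for the worst $\Sigma$ has the form $C_1\sigma^2x\,e^{C_2x}$, where $x=k\log(p/k)/n$. The constants are unspecified and differ between the upper and lower bounds, so the exponent was left undetermined.

Su and Candès [16] (in probability) and Guo, Ghosh, Weng and Maleki [8] (in expectation) found the equivalent $2\sigma^2x$. Both require $\Sigma=I_p$ and $x\to0$, and their estimators use $\sigma$. Reeves, Xu and Zadik [14] located the recovery threshold of binary signals for $\Sigma=I_p$, $k\le p^{1/2-\delta}$ and large signal-to-noise ratio.

Theorem 4.1 determines the exponent whenever $p/k\to\infty$ and $n-k\to\infty$. The upper bound is uniform in $\Sigma$ and uses neither $k$ nor $\sigma$. To our knowledge, this uniformity is new even when $x\to0$.

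### 1.4 Organization of the paper and some notations

Section 2 defines the estimator, Section 3 states the oracle inequalities, and Section 4 shows in what sense they are optimal. Section 5 lists what remains open. The proofs are in Section 6.

We write $|\cdot|$ for the Euclidean norm, $\mathcal K$ for the Kullback–Leibler divergence, and $(a,b]$ for the observations numbered $a+1,\dots,b$. The letter $L$ denotes universal constants whose value may change at each occurrence.

## 2 Estimation procedure

The procedure is assembled from two rules. In both, $\mathbf Y$ and $\mathbf X$ denote the observations in a set $I$.

**Aggregation.** Let $I$ have size $N\ge4$, and let $\mu$ be a probability measure on $\mathbb R^p$ with a finite second moment. Define
$$F(y)=\int\frac{\mu(d\beta)}{|y-\mathbf X\beta|^{N-2}},\qquad w(\beta)=\int_{\mathbb R^N}F(y)^{-\frac{N-4}{N-2}}\,\frac{\langle y-\mathbf Y,\,y-\mathbf X\beta\rangle}{|y-\mathbf Y|^N\,|y-\mathbf X\beta|^N}\,dy,$$
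$$\mathcal A(\mu,I)=\frac{\int\beta\,w(\beta)\,\mu(d\beta)}{\int w(\beta)\,\mu(d\beta)}.$$
Lemma 6.1 shows that this is almost surely well defined. The rule has no temperature parameter.

The function $F$ is a Newtonian potential, and $w$ arises from averaging over all levels of artificial noise added to $\mathbf Y$. Superharmonic mixtures go back to Stein [15] and George [5]. Integration over noise levels appears in [6, 7], and it plays here the role of the averaging step in progressive mixtures.

**Update.** Let $I$ have size $r\ge3$, let $\beta_0,\beta_1\in\mathbb R^p$ and $x>0$. Put $U=\mathbf Y-\mathbf X\beta_0$, $V=\mathbf X(\beta_1-\beta_0)$, $\widehat\lambda=\langle U,V\rangle/|V|^2$ and $\tau=(e^{2x/(r-1)}-1)^{1/2}$. Define
$$\mathcal U(\beta_0,\beta_1,I,x)=\beta_0+\operatorname{sign}(\widehat\lambda)\Big(|\widehat\lambda|-\tau\frac{|U-\widehat\lambda V|}{|V|}\Big)_+(\beta_1-\beta_0),$$
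with value $\beta_0$ if $\beta_1=\beta_0$. This is soft thresholding along the line through the two vectors.

Now fix weights $(\Delta_m)_{m\in\mathcal M}$ with $\sum_m e^{-\Delta_m}\le1$. For $d_m\le s-32$, let $\widehat\theta_{m,s}$ be the least squares estimator over $S_m$ computed from $(0,s]$. Let $\mathcal T_{m,s}$ be the Student law on $S_m$ with density proportional to $|\mathbf Y-\mathbf X\beta|^{-s}$, computed from the same observations ($\mathcal T_{\emptyset,s}=\delta_0$). Set
$$\mu_s=\sum_{m:\ d_m\le s-32}\frac{e^{-\Delta_m}}2\big(\delta_{\widehat\theta_{m,s}}+\mathcal T_{m,s}\big),$$
and place any missing mass at $0$.

> **Estimation procedure.** Start from $b=0$. For each power of two $r$ with $32\le r\le n/8$, in decreasing order:
>
> 1. For each multiple $s$ of $r$ in $[r,n-5r]$, compute $b_{r,s}=\mathcal A(\mu_s,(s,n-4r])$.
> 2. Compute $b_r=\mathcal A(\mu,(n-4r,n-3r])$, where $\mu$ is uniform over the $b_{r,s}$.
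> 3. Replace $b$ by $\mathcal U(b,b_r,(n-3r,n-2r],2\log(n/r))$.
>
> The final value of $b$ is $\widetilde\theta$.

The idea is as follows. Fitting a model with $d_m+a$ observations and aggregating with $a'$ further ones multiplies $\sigma_m^2$ by roughly $\exp(d_m/a+2\Delta_m/a')$. The best split gives the exponent $(\sqrt{d_m}+\sqrt{2\Delta_m})^2/(n-d_m)$, which is the penalty of [17] with $K=1$. Steps 2 and 3 adapt to the best split.

## 3 Oracle inequalities

### 3.1 Aggregation with a fixed prior

**Theorem 3.1.** *Let $\mu$ be a deterministic probability measure with a finite second moment, and let $I$ have size $N\ge4$. For all $\theta,\Sigma,\sigma$ and every probability measure $\rho$ on $\mathbb R^p$,*
$$\mathbb E\gamma\big(\mathcal A(\mu,I)\big)\le\Big(\int\gamma\,d\rho\Big)\exp\Big\{\frac{2\mathcal K(\rho,\mu)+4}{N-2}\Big\}.$$

This is a multiplicative form of the PAC-Bayesian bounds of [2, 3]. In particular, aggregating $M$ arbitrary vectors multiplies the best prediction error by at most $(e^2M)^{2/(N-2)}$, however large $M$ is.

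### 3.2 A general theorem

**Theorem 3.2.** *Let $\mathcal M$ be any collection of models, with weights satisfying $\sum_me^{-\Delta_m}\le1$, and set $D_m=d_m+\Delta_m+2$. For all $\theta,\Sigma,\sigma$ and every $m\in\mathcal M$ with $d_m\le n-512$,*
$$\mathbb E\gamma(\widetilde\theta)\le\mathbb E\gamma(\widehat\theta_m)\,\exp\left\{\frac{2\Delta_m+c_m+L\sqrt{D_m\log D_m}}{n-d_m-224}\right\},\tag{4}$$
*where $c_m=2\sqrt{2d_m\Delta_m}$. If $1\le d_m\le\Delta_m$, then (4) also holds with*
$$c_m=d_m\log\frac{\Delta_m\wedge n}{d_m}+Ld_m.$$

**Comments.**

- Take $\Delta_m=d_mH(d_m)+2\log(d_m+2)$. Then $D_m\le L(P_m+2)$ and $d_m+2\Delta_m+2\sqrt{2d_m\Delta_m}\le P_m+L\sqrt{D_m\log D_m}$. Together with (1), this gives (3).

- Under the hypothesis of [17] and for $n\ge1024$, we have $d_m\le n/2$ and the exponent in (3) is bounded. Hence
$$\mathbb E\,l(\widetilde\theta,\theta)\le\inf_{m\in\mathcal M}\Big\{l(\theta_m,\theta)+L\sigma_m^2\frac{P_m+1}n\Big\}.$$
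This is (2) with constant one on the bias and without the term in $\operatorname{Var}(Y)$.

- Suppose that $d_m\to\infty$, $\Delta_m=o(d_m)$ and $\limsup d_m/n<1$. By (1), $\mathbb E\,l(\widehat\theta_m,\theta)\ge(d_m/n)\mathbb E\gamma(\widehat\theta_m)$. Thus (4) gives $\mathbb E\,l(\widetilde\theta,\theta)\le(1+o(1))\mathbb E\,l(\widehat\theta_m,\theta)$. This covers ordered variable selection, in expectation and without an ellipsoid condition (compare [17, Proposition 3.2]).

## 4 Minimax lower bounds and adaptivity

The factor $\mathbb E\gamma(\widehat\theta_m)$ in (4) cannot be reduced, since least squares is exactly minimax over a single model [13]. We now examine the exponent.

### 4.1 Adaptivity with respect to sparsity

Let $\Theta[k,p]$ be the set of vectors with at most $k$ non-zero components. Let $\widetilde\theta$ use all subsets of $\{1,\dots,p\}$, with weights $\Delta_m=\log\binom p{d_m}+2\log(d_m+2)$. Define
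$$\mathcal R^-=\inf_{\widehat\theta}\sup_{\theta\in\Theta[k,p]}\mathbb E_{\theta,I_p,1}\,l(\widehat\theta,\theta),\qquad \mathcal R^+=\sup_{\Sigma,\sigma}\ \sup_{\theta\in\Theta[k,p]}\frac{\mathbb E_{\theta,\Sigma,\sigma}\,l(\widetilde\theta,\theta)}{\sigma^2}.$$
Clearly $\mathcal R^-\le\mathcal R^+$. In $\mathcal R^-$, the estimator knows $k$, $\Sigma=I_p$ and $\sigma=1$.

**Theorem 4.1.** *If $k\ge1$, $p/k\to\infty$ and $n-k\to\infty$, then*
$$\log(1+\mathcal R^-)\sim\log(1+\mathcal R^+)\sim\frac{2k\log(p/k)}{n-k}.$$
*In particular, if moreover $k\log(p/k)=O(n)$, then $\mathcal R^-\sim\mathcal R^+\sim(p/k)^{2k/n}-1$.*

Thus the exponential form of (4), the constant $2$ and the denominator $n-d_m$ are all optimal to first order.

### 4.2 The cross term

It is natural to hope that (4) holds with $c_m=0$. The next result disproves this. It also shows that the second expression for $c_m$ has the right leading term.

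**Proposition 4.2.** *Fix $\kappa\ge1$, and let $d\to\infty$ with $d/n\to0$. Let $\mathcal M$ consist of $M=\lceil e^{\kappa d}\rceil$ disjoint models of size $d$, with $\Delta_m=\log M$. Let $\mathcal R$ be the minimax risk over $\bigcup_mS_m$ for $\Sigma=I_p$ and $\sigma=1$. Then*
$$2\kappa+\log(2\kappa)\le\liminf\frac{n\mathcal R}d\le\limsup\frac{n\mathcal R}d\le2\kappa+\log\kappa+L,$$
*and $\widetilde\theta$ achieves the upper bound.*

With $c_m=0$, inequality (4) would give $\limsup n\mathcal R/d\le2\kappa+1$, which is false for $\kappa\ge2$.

## 5 Discussion and concluding remarks

Theorem 3.2 concerns a new estimator, and we claim no improvement for the penalized estimator of [17]. Our procedure sums over all models and involves high-dimensional integrals, so its interest is theoretical.

Two lower-order questions remain open. First, when $\Delta_m$ is much smaller than $d_m$, the fixed design bound of [11] suggests that $\sqrt{d_m\Delta_m}$ could be replaced by a multiple of $\Delta_m$. Sample splitting does not seem to give this. Second, the term $\sqrt{D_m\log D_m}$ pays for adapting to the split, and we do not know whether it is needed. We have not tried to optimize the constants $512$ and $224$.

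## 6 Proofs

### 6.1 Proof of Theorem 3.1

Put $\nu=N-2$. Let $W=(\mathbf Y,\mathbf X)$, with columns numbered from $0$ to $p$. Its rows are independent $\mathcal N(0,\Omega)$ vectors, where $\Omega$ is non-singular. Writing $u=(1,-\beta)\in\mathbb R^{p+1}$, we have $Wu=\mathbf Y-\mathbf X\beta$ and $\gamma(\beta)=u^{\top}\Omega u$. Let
$$h(W)=F(\mathbf Y)^{2/\nu}=\Big(\int|Wu|^{-\nu}\mu(d\beta)\Big)^{2/\nu}.$$
Since $F$ is positive and locally integrable, $0<h<\infty$ almost everywhere.

**Lemma 6.1.** *The vector $\widehat\beta=\mathcal A(\mu,I)$ is defined for almost every $W$. For every non-singular $\Omega$,*
$$\mathbb E\big[h(W)\gamma(\widehat\beta)\big]\le1/\nu.$$

*Proof.* **Step 1: a positive semidefinite matrix.** For $0<\varepsilon\le1$, set
$$F_\varepsilon(W)=\int(|Wu|^2+\varepsilon)^{-\nu/2}\mu(d\beta),\qquad h_\varepsilon=F_\varepsilon^{2/\nu}.$$
Since $\mu$ has a second moment, $F_\varepsilon$ is $C^2$ with bounded first and second derivatives. Also $F_\varepsilon(W)\ge c(1+|W|)^{-\nu}$, where $c>0$ does not depend on $\varepsilon$. Hence $h_\varepsilon$ is bounded and $C^2$, with derivatives of polynomial growth. This justifies the Gaussian integrations by parts below.

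Let $\nabla_i$ be the gradient with respect to the $i$-th row, and define the $(p+1)\times(p+1)$ matrix
$$\Psi=-\frac12\sum_{i=1}^N\nabla_i^2h_\varepsilon.$$
Because $\nu=N-2$, direct differentiation gives
$$\sum_i\nabla_i^2F_\varepsilon=-\nu N\varepsilon\int(|Wu|^2+\varepsilon)^{-\nu/2-2}\,uu^{\top}\mu(d\beta)\preceq0.$$
The map $x\mapsto x^{2/\nu}$ is increasing and concave, so $\Psi\succeq0$. We also have
$$\nabla_ih_\varepsilon=-2F_\varepsilon^{2/\nu-1}\int\frac{(Wu)_i\,u}{(|Wu|^2+\varepsilon)^{N/2}}\,\mu(d\beta).\tag{5}$$
In particular $-\frac12\sum_i\langle W_i,\nabla_ih_\varepsilon\rangle\le h_\varepsilon$, where $W_i$ is the $i$-th row.

**Step 2: integration over noise levels.** Let $\xi\sim\mathcal N(0,I_N)$ be independent of $W$. Set $W^t=(\mathbf Y+\sqrt t\,\xi,\mathbf X)$ and $\phi(t)=\mathbb Eh_\varepsilon(W^t)$. The rows of $W^t$ have covariance $\Omega+te_0e_0^{\top}$. Stein's identity and the last inequality of Step 1 give
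$$\mathbb E\operatorname{tr}\big[(\Omega+te_0e_0^{\top})\Psi(W^t)\big]=-\frac12\mathbb E\sum_i\langle W_i^t,\nabla_ih_\varepsilon(W^t)\rangle\le\phi(t).$$
The heat equation gives $\phi'(t)=-\mathbb E\Psi_{00}(W^t)$. Therefore
$$\mathbb E\operatorname{tr}[\Omega\Psi(W^t)]\le\phi(t)+t\phi'(t)=(t\phi)'(t).\tag{6}$$

We next bound $t\phi(t)$ for large $t$. The function $g(x)=\mathbb E\big||\xi+x|^{-\nu}-|\xi|^{-\nu}\big|$ is bounded and tends to $0$ as $x\to0$. Indeed, since $\nu<N$, the function $|\cdot|^{-\nu}$ is the sum of an integrable function and a bounded continuous one. Using the subadditivity and concavity of $x\mapsto x^{2/\nu}$,
$$t\phi(t)\le\mathbb E\Big(\int|\xi+Wu/\sqrt t|^{-\nu}\mu(d\beta)\Big)^{2/\nu}\le\mathbb E|\xi|^{-2}+\Big(\mathbb E\int g(Wu/\sqrt t)\,\mu(d\beta)\Big)^{2/\nu}.$$
The right-hand side tends to $1/\nu$. Integrating (6), we find that the positive semidefinite matrix
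$$\overline\Psi(W)=\int_0^\infty\mathbb E_\xi\Psi(W^t)\,dt$$
is almost surely finite and satisfies $\mathbb E\operatorname{tr}(\Omega\overline\Psi)\le1/\nu$.

**Step 3: extracting an estimator.** For fixed $W$, dominated convergence gives $\mathbb E_\xi h_\varepsilon(W^t)\to0$ as $t\to\infty$. The heat equation then yields $\overline\Psi_{00}=h_\varepsilon(W)$. Define $\widehat\beta_\varepsilon$ by
$$\overline\Psi e_0=h_\varepsilon(W)\,(1,-\widehat\beta_\varepsilon).$$
Positive semidefiniteness implies $\overline\Psi\succeq\overline\Psi e_0e_0^{\top}\overline\Psi/\overline\Psi_{00}$. Hence $\operatorname{tr}(\Omega\overline\Psi)\ge h_\varepsilon\gamma(\widehat\beta_\varepsilon)$, and
$$\mathbb E[h_\varepsilon(W)\gamma(\widehat\beta_\varepsilon)]\le1/\nu.\tag{7}$$

**Step 4: letting $\varepsilon\to0$.** Integration by parts in $\xi$ gives
$$\mathbb E_\xi\Psi(W^t)e_0=-\frac1{2\sqrt t}\,\mathbb E_\xi\sum_i\xi_i\nabla_ih_\varepsilon(W^t).$$
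Let $\varphi_t$ be the $\mathcal N(0,tI_N)$ density. Then $\int_0^\infty t^{-1}\varphi_t(z)\,dt=c_N|z|^{-N}$, with $c_N=\Gamma(N/2)\pi^{-N/2}$. Substituting (5) and $y=\mathbf Y+\sqrt t\,\xi$, we get
$$\overline\Psi e_0=c_N\iint F_\varepsilon(y,\mathbf X)^{2/\nu-1}\frac{\langle y-\mathbf Y,y-\mathbf X\beta\rangle}{|y-\mathbf Y|^N(|y-\mathbf X\beta|^2+\varepsilon)^{N/2}}\,u\;dy\,\mu(d\beta).\tag{8}$$

We must justify Fubini's theorem and the passage to the limit. Uniformly in $\varepsilon$, the integrand is bounded in norm by
$$C(\mathbf X)\,|u|\,(1+|y|)^{N-4}|y-\mathbf Y|^{1-N}|y-\mathbf X\beta|^{1-N}.$$
Integrating this bound in $\mathbf Y$ over a fixed ball gives at most a constant times $|u|(1+|y|)^{-3}|y-\mathbf X\beta|^{1-N}$. By the Hardy–Littlewood rearrangement inequality, the integral of the latter in $y$ is at most $|u|\int(1+|y|)^{-3}|y|^{1-N}dy$. This is finite and $\mu$-integrable. So the bound is integrable in $(y,\beta)$ for almost every $W$.

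By dominated convergence, (8) tends to $c_N\int u\,w(\beta)\mu(d\beta)$. Its coordinate $0$ is $\lim h_\varepsilon=h>0$. Thus $\widehat\beta$ is well defined and $\widehat\beta_\varepsilon\to\widehat\beta$ almost surely. Fatou's lemma applied to (7) completes the proof. ∎

*Proof of Theorem 3.1.* We may assume that $\bar\gamma=\int\gamma\,d\rho$ and $\mathcal K=\mathcal K(\rho,\mu)$ are finite. Put $C=\int uu^{\top}d\rho$ and $Q=\int|Wu|^2d\rho=\operatorname{tr}(WCW^{\top})$. Two applications of Jensen's inequality give
$$\log F(\mathbf Y)\ge-\mathcal K-\frac\nu2\int\log|Wu|^2d\rho\ge-\mathcal K-\frac\nu2\log Q.$$
Hence $h\ge e^{-2\mathcal K/\nu}/Q$.

We remove the weight $1/Q$ by applying Lemma 6.1 under another covariance matrix. Let $\eta=2/((N+2)\bar\gamma)$. The eigenvalues of $\eta\Omega C$ are non-negative and sum to $2/(N+2)$. Therefore $\Omega'=(\Omega^{-1}-\eta C)^{-1}$ is positive definite, $\Omega'\succeq\Omega$, and $\det(I-\eta\Omega C)\ge N/(N+2)$. Using $e^{-x}\le1/(ex)$,
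$$\frac{d\mathbb P_\Omega}{d\mathbb P_{\Omega'}}=\det(I-\eta\Omega C)^{-N/2}e^{-\eta Q/2}\le\Big(1+\frac2N\Big)^{N/2}\frac2{e\eta Q}\le(N+2)\,\bar\gamma\,e^{2\mathcal K/\nu}\,h.$$
The prediction error $\gamma'$ associated with $\Omega'$ satisfies $\gamma'\ge\gamma$. Consequently,
$$\mathbb E_\Omega\gamma(\widehat\beta)\le(N+2)\bar\gamma e^{2\mathcal K/\nu}\,\mathbb E_{\Omega'}[h\gamma'(\widehat\beta)]\le\Big(1+\frac4\nu\Big)\bar\gamma\,e^{2\mathcal K/\nu}.$$
Since $1+4/\nu\le e^{4/\nu}$, the theorem follows. ∎

### 6.2 Two auxiliary lemmas

**Lemma 6.2.** *For deterministic $\beta_0,\beta_1$ and a set $I$ of size $r\ge3$,*
$$\mathbb E\gamma\big(\mathcal U(\beta_0,\beta_1,I,x)\big)\le\min\Big\{\gamma(\beta_0)\Big(1+\frac{e^{-x}}{r-2}\Big),\ \gamma(\beta_1)\frac{r-1}{r-2}e^{2x/(r-1)}\Big\}.$$

*Proof.* We use the classical risk bound for soft thresholding [4]. If $z\sim\mathcal N(a,1)$ is soft thresholded at level $T$, its quadratic risk is at most
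$$\min\{a^2+e^{-T^2/2},\ 1+T^2\}.$$
Indeed, the risk is at most $e^{-T^2/2}$ at $a=0$, its derivative in $a\ge0$ lies in $[0,2a]$, and its limit at infinity is $1+T^2$.

Assume $\beta_0\ne\beta_1$, and write
$$\gamma(\beta_0+\lambda(\beta_1-\beta_0))=\gamma_*+v(\lambda-\lambda_*)^2,$$
where $v=l(\beta_1,\beta_0)$ and $\gamma_*\le\gamma(\beta_0)\wedge\gamma(\beta_1)$. Given $V$, the variable $\widehat\lambda$ has law $\mathcal N(\lambda_*,\gamma_*/|V|^2)$. It is conditionally independent of $|U-\widehat\lambda V|^2\sim\gamma_*\chi^2_{r-1}$. So the standardized threshold satisfies $T^2\sim\tau^2\chi^2_{r-1}$ and is independent of $V$.

Since $\mathbb E[v/|V|^2]=1/(r-2)$, the expected prediction error is at most
$$\min\Big\{\gamma(\beta_0)+\frac{\gamma_*}{r-2}\mathbb Ee^{-T^2/2},\ \gamma_*+\frac{\gamma_*}{r-2}(1+\mathbb ET^2)\Big\}.$$
Finally, $\mathbb Ee^{-T^2/2}=(1+\tau^2)^{-(r-1)/2}=e^{-x}$ and $\mathbb ET^2=(r-1)\tau^2$. ∎

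**Lemma 6.3.** *Let $1\le d=d_m\le s-32$, $s\le n$ and $N\ge32$. There is a deterministic probability measure $\rho$ on $S_m$ such that $\int\gamma\,d\rho\le\sigma_m^2(1+d/n)$ and*
$$\mathbb E\exp\Big\{\frac{2\mathcal K(\rho,\mathcal T_{m,s})}{N-2}\Big\}\le\exp\Big\{\frac{d\log(n/s)+L(d+s/N)}{N-2}\Big\}.$$

*Proof.* Let $\Sigma_m$ be the covariance matrix of the covariates in $m$. Parametrize $S_m$ by $\beta=\theta_m+\sigma_m\Sigma_m^{-1/2}b$, with $b\in\mathbb R^d$, so that $\gamma(\beta)=\sigma_m^2(1+|b|^2)$. Take $\rho$ uniform on $b\in[0,n^{-1/2}]^d$. This gives the first claim.

On the first $s$ observations, $\mathbf Y-\mathbf X\beta=\sigma_m(\zeta-Zb)$, where $\zeta\in\mathbb R^s$ and $Z\in\mathbb R^{s\times d}$ have independent standard Gaussian entries. Put $a=s-d$ and $R=\min_b|\zeta-Zb|^2$. The density $f$ of $\mathcal T_{m,s}$ in these coordinates satisfies
$$f(b)^{-2}=\pi^d\,\frac{\Gamma(a/2)^2}{\Gamma(s/2)^2}\ \det(Z^{\top}Z)^{-1}\,R^{-a}\,|\zeta-Zb|^{2s}.$$
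By Jensen's inequality, the expectation in the lemma is at most the supremum, over $b$ in the cube, of $\mathbb E[(n^df(b)^{-2})^{1/(N-2)}]$.

Put $q=3/(N-2)\le1/10$ and $\|A\|_q=(\mathbb EA^q)^{1/q}$. By Hölder's inequality, it suffices to bound the product of the $\|\cdot\|_q$ of the three random factors. Their laws are given by
$$\det(Z^{\top}Z)\sim\prod_{j=a+1}^s\chi_j^2\ \text{(independent factors)},\qquad R\sim\chi_a^2,\qquad |\zeta-Zb|^2\sim(1+|b|^2)\chi_s^2.$$
The bounds $\log(x-1)\le\Gamma'(x)/\Gamma(x)\le\log x$ give, for $t>0$, that $\mathbb E(\chi_j^2)^t\le(j+2t)^t$. They also give $\mathbb E(\chi_j^2)^{-t}\le(j-2t-2)^{-t}$ when $j>2t+2$. Therefore
$$\|\det(Z^{\top}Z)^{-1}\|_q\le\prod_{j=a+1}^s(j-2)^{-1}\le(2e/s)^d,$$
$$\|R^{-a}\|_q\le(a-2qa-2)^{-a}\le a^{-a}e^{4qa+4},$$
$$\big\||\zeta-Zb|^{2s}\big\|_q\le(1+d/n)^s(s+2qs)^s\le s^se^{d+2qs}.$$
Stirling's formula and $s/a\le e^d$ give $\Gamma(a/2)^2/\Gamma(s/2)^2\le e^{Ld}a^as^{-s}$. Multiplying these bounds by $(\pi n)^d$ yields at most $(n/s)^de^{L(d+s/N)}$, as required. ∎

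### 6.3 Proof of Theorem 3.2

**Step 1: the cost of adaptation.** Each use of $\mathcal A$ or $\mathcal U$ involves observations that are independent of its other inputs. Indeed, the stage with parameter $r$ uses only $(0,n-2r]$, and Steps 2 and 3 of later stages use only later observations. We may therefore apply Theorem 3.1 and Lemma 6.2 conditionally.

Fix a pair $(r,s)$ appearing in the procedure. The prior in Step 2 has at most $n/r$ atoms, so
$$\mathbb E\gamma(b_r)\le\mathbb E\gamma(b_{r,s})\exp\Big\{\frac{2\log(n/r)+4}{r-2}\Big\}.$$
Apply the second bound of Lemma 6.2 at stage $r$, and the first bound at each later stage $r'<r$. The later stages add at most
$$\sum_{r'<r}\frac{(r'/n)^2}{r'-2}\le\frac{2r}{n^2}\le\frac1r$$
to the exponent. Thus
$$\mathbb E\gamma(\widetilde\theta)\le\mathbb E\gamma(b_{r,s})\exp\{L\log(n/r)/r\}.\tag{9}$$

**Step 2: choice of $r$ and $s$.** Fix $m$ and drop it from the notation $d,\Delta,D$. Put $B=n-d\ge512$ and $\delta=\sqrt{\log D/D}<1$. Let $r$ be the largest power of two not exceeding $\max(32,B\delta/16)$, and put $A=B-7r$. Then
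$$\max(32,B\delta/32)\le r\le B/16,\qquad A\ge B/2.$$
We claim that
$$\frac{\log(n/r)}r\le\frac{L\sqrt{D\log D}}B,\qquad \frac1A\le\frac{1+\delta}{B-224},\qquad \log\frac{1+d/A}{1+d/B}\le\frac{L\sqrt{D\log D}}B.\tag{10}$$
The first bound follows from $r\ge B\delta/32$ and $n/r\le32(d+1)/\delta\le LD^{3/2}$. For the second, either $r=32$ and $A=B-224$, or $A\ge B(1-7\delta/16)$. For the third, the left-hand side is at most $7rd/(An)\le(448+d\delta)/B$.

Given $\alpha\in[0,1)$, let $s$ be the smallest multiple of $r$ with $s\ge d+r+\alpha A$. The number $N=n-4r-s$ of observations used to aggregate $\mu_s$ satisfies
$$N\ge(1-\alpha)A+r.$$
So $(r,s)$ appears in the procedure, and $d\le s-32$. Put $z=2\Delta+6$, so that $z\ge2(\Delta+\log2)+4$.

**Step 3: the first bound.** Take $\alpha=\sqrt d/(\sqrt d+\sqrt z)$. Apply Theorem 3.1 conditionally on $(0,s]$, with $\rho=\delta_{\widehat\theta_{m,s}}$, for which $\mathcal K(\rho,\mu_s)\le\Delta+\log2$. By (1) with $s$ observations,
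$$\mathbb E\gamma(b_{r,s})\le\sigma_m^2\Big(1+\frac{d+\sqrt{dz}}A\Big)e^{(z+\sqrt{dz})/A}\le\sigma_m^2\Big(1+\frac dA\Big)e^{(z+2\sqrt{dz})/A}.$$
Now $z+2\sqrt{dz}\le2\Delta+2\sqrt{2d\Delta}+L\sqrt D\le LD$, and $\sigma_m^2(1+d/B)\le\mathbb E\gamma(\widehat\theta_m)$. Since $D\delta=\sqrt{D\log D}$, (9) and (10) give (4) with $c_m=2\sqrt{2d\Delta}$.

**Step 4: the second bound.** Assume $1\le d\le\Delta$, and take $\alpha=d/(2\Delta)\le1/2$. Then $s\ge\max(d,\alpha n/2)$, so $n/s\le4(\Delta\wedge n)/d$. Also
$$\frac sN\le\frac{d+2r+\alpha A}{r+A/2}\le d+2.$$
Apply Theorem 3.1 with the measure $\rho$ of Lemma 6.3, using $\mathcal K(\rho,\mu_s)\le\mathcal K(\rho,\mathcal T_{m,s})+\Delta+\log2$. We obtain
$$\mathbb E\gamma(b_{r,s})\le\sigma_m^2\exp\Big\{\frac{2\Delta+d\log((\Delta\wedge n)/d)+Ld}{(1-\alpha)A}\Big\}.$$
The numerator is at most $L\Delta$, and $(1-\alpha)^{-1}\le1+d/\Delta$. Hence the factor $1-\alpha$ can be removed by enlarging the term $Ld$. We conclude with (9), (10) and $\sigma_m^2\le\mathbb E\gamma(\widehat\theta_m)$. ∎

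### 6.4 Proofs of the minimax bounds

In the lower bounds, $\Sigma=I_p$, $\sigma=1$, and $(\mathbf Y,\mathbf X)$ is the full sample. We write $\varphi_v$ for the $\mathcal N(0,vI_n)$ density. If $\theta$ is drawn from a prior and $\bar f$ is the conditional density of $\mathbf Y$ given $\mathbf X$, then for all $v,c>0$,
$$\mathbb P\big[\bar f(\mathbf Y)\le c\,\varphi_v(\mathbf Y)\big]\le c.\tag{11}$$

*Proof of Theorem 4.1.* For the upper bound, apply (3) to a model of size $k$ containing the support of $\theta$. Here $H(k)\sim\log(p/k)\to\infty$, so $P_m\sim2k\log(p/k)\to\infty$, and the bound follows.

For the lower bound, fix $\eta\in(0,1)$ and put $q=\lfloor p/k\rfloor$. As in sparse superposition codes [10], take $k$ disjoint blocks of $q$ coordinates. In block $i$, draw one active coordinate $J_i$ uniformly, independently across blocks. By passing to subsequences, it suffices to treat two cases.

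**Case 1: $k/n\to0$.** We show that a posterior draw has little overlap with $\theta$, a variant of the phenomenon studied in [14]. Give every active coordinate the value $\sqrt{t/k}$, where
$$\tfrac n2\log(1+t)=(1-\eta)k\log q.$$
Let $\theta'$ be drawn from the posterior, and let $\widehat T$ be the set of blocks where $\theta'$ and $\theta$ agree. The Bayes risk equals $t-\mathbb E\langle\theta,\theta'\rangle=t(1-\mathbb E|\widehat T|/k)$.

For $T\subset\{1,\dots,k\}$, let $Z_T=q^{-k}\sum_\beta\varphi_1(\mathbf Y-\mathbf X\beta)$. The sum runs over the vectors $\beta$ in the support of the prior that agree with $\theta$ exactly on the blocks in $T$. Then
$$\mathbb P(\widehat T=T\mid\theta,\mathbf X,\mathbf Y)=Z_T/\bar f(\mathbf Y).$$
Let $\mathcal G$ be generated by $\theta$, $\mathbf Y$ and the active columns. Write $\theta_T$ for the restriction of $\theta$ to the blocks in $T$, and put $v_T=1+t(1-|T|/k)$. Averaging over the inactive columns gives
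$$\frac{\mathbb E[Z_T\mid\mathcal G]}{\varphi_{1+t}(\mathbf Y)}\le q^{-|T|}\Big(\frac{1+t}{v_T}\Big)^{n/2}e^{\Xi_T},\qquad \Xi_T=\frac{|\mathbf Y|^2}{2(1+t)}-\frac{|\mathbf Y-\mathbf X\theta_T|^2}{2v_T}.$$
By concavity of the logarithm, $v_T\ge(1+t)^{1-|T|/k}$. So the upper bound is at most $q^{-\eta|T|}e^{\Xi_T}$.

The coordinates of $\mathbf Y$ and $\mathbf Y-\mathbf X\theta_T$ have correlation $\sqrt{v_T/(1+t)}$. Hence $\Xi_T$ has the law of $\sqrt\omega\,\langle G,G'\rangle$, where $G,G'$ are independent standard Gaussian vectors in $\mathbb R^n$ and $\omega=1-v_T/(1+t)$. We have $\omega\le1$ and $n\omega\le n\log(1+t)\le2k\log q$. For $\lambda^2\le1/2$, it follows that
$$\mathbb Ee^{\lambda\Xi_T}=(1-\lambda^2\omega)^{-n/2}\le q^{2\lambda^2k}.$$
Taking $\zeta=\eta^2/3$ and $\lambda=\zeta/4$ gives $\mathbb P(\Xi_T>\zeta k\log q)\le q^{-\zeta^2k/8}$.

We discard these events, and the event in (11) with $v=1+t$ and $c=q^{-\zeta k}$. Summing over the sets $T$ with $|T|\ge\eta k$, we obtain
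$$\mathbb P(|\widehat T|\ge\eta k)\le2^kq^{-\zeta^2k/8}+q^{-\zeta k}+2^kq^{(2\zeta-\eta^2)k}\longrightarrow0.$$
Thus $\mathcal R^-\ge(1-\eta-o(1))t$. By concavity,
$$\log(1+\mathcal R^-)\ge(1-\eta-o(1))(1-\eta)\frac{2k\log q}n.$$

**Case 2: $k/n$ is bounded away from $0$.** Give the active coordinates independent values, uniform on $[\sqrt{t/k},2\sqrt{t/k}]$, where
$$\tfrac{n-k}2\log t=(1-\eta)k\log q.$$
Note that $t\to\infty$. Write $\operatorname{Ent}$ for entropy, and $\mathbf X_J$ for the matrix of active columns. A variance bound gives
$$\operatorname{Ent}(\mathbf Y\mid\mathbf X)\le\tfrac n2\log(2\pi e(1+4t)).$$
Given $\mathbf X$ and $J$, project $\mathbf Y$ on the range of $\mathbf X_J$ and on its orthogonal complement. The projections are independent, and adding noise increases entropy. So
$$\operatorname{Ent}(\mathbf Y\mid\mathbf X,J)\ge\tfrac k2\log(t/k)+\tfrac12\mathbb E\log\det(\mathbf X_J^{\top}\mathbf X_J)+\tfrac{n-k}2\log(2\pi e).$$
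The expected log-determinant equals $\sum_{j=n-k+1}^n\mathbb E\log\chi_j^2\ge k\log k-Lk$. The mutual information between $J$ and the data is therefore at most
$$\tfrac{n-k}2\log t+Ln=(1-\eta+o(1))k\log q.$$
Hence $\sum_i\operatorname{Ent}(J_i\mid\mathbf X,\mathbf Y)\ge(\eta-o(1))k\log q$. By Fano's inequality in each block, any guess of $J$ is wrong in at least $(\eta-o(1))k$ blocks on average.

Given an estimator, guess $J_i$ to be the position of its largest coordinate in block $i$. Each wrong guess contributes at least $t/(2k)$ to the loss. Thus $\mathcal R^-\ge(\eta/2-o(1))t$, and
$$\log(1+\mathcal R^-)\ge(1-\eta-o(1))\frac{2k\log q}{n-k}.$$
Letting $\eta\to0$ in both cases completes the proof. ∎

*Proof of Proposition 4.2.* The upper bound follows from (1) and the second form of Theorem 3.2.

For the lower bound, put $v=2\kappa+\log(2\kappa)$, so that $v-\log(1+v)<2\kappa$. Draw a model $J$ uniformly from $\mathcal M$, and then draw $\theta\sim\mathcal N(0,(v/n)I_d)$ on $S_J$. Let $f_m$ be the density of $\mathbf Y$ given $\mathbf X$ and $J=m$.

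Since $d/n\to0$, the eigenvalues $\lambda_1,\dots,\lambda_d$ of $(v/n)\mathbf X_J^{\top}\mathbf X_J$ converge uniformly to $v$ in probability. Diagonalizing the covariance of $\mathbf Y$ gives, with independent standard Gaussian variables $G_i$,
$$\log\frac{f_J(\mathbf Y)}{\varphi_1(\mathbf Y)}=\frac12\sum_{i=1}^d\big[\lambda_iG_i^2-\log(1+\lambda_i)\big]=\frac d2\big[v-\log(1+v)+o_{\mathbb P}(1)\big].$$
Let $\omega_m=f_m(\mathbf Y)/(M\bar f(\mathbf Y))$ be the posterior probability of model $m$. By (11) with $c=1/d$ and the choice of $v$, we have $\omega_J\to0$ in probability.

Put $\bar\theta_m=\mathbb E[\theta\mid\mathbf X,\mathbf Y,J=m]$. The posterior mean is $\bar\theta=\sum_m\omega_m\bar\theta_m$. The models are disjoint, so the Jensen and Cauchy–Schwarz inequalities give
$$\mathbb E|\bar\theta|^2=\mathbb E\sum_m\omega_m^2|\bar\theta_m|^2=\mathbb E\big[\omega_J|\bar\theta_J|^2\big]\le\mathbb E\big[\omega_J|\theta|^2\big]=o(d/n).$$
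The Bayes risk is therefore $\mathbb E|\theta|^2-\mathbb E|\bar\theta|^2=(v-o(1))d/n$. ∎
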